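\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\Sw}{S_\omega^{\rm w}}
\newcommand{\Nw}{N_\omega^{\rm w}}
\newcommand{\Jw}{J_\omega^{\rm w}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The generalized Calder\'on formula for elastic scattering\\ by open surfaces in three dimensions}
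\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product $N^{\rm w}S^{\rm w}$ of the weighted hyper-singular and single-layer operators is used to precondition scattering problems on open surfaces, but its theory has been confined to arcs in the plane. We prove the generalized Calder\'on formula for elastic scattering by any smooth orientable open surface in three dimensions. On a Sobolev scale $\cH^s$ that extends the even periodic spaces used for arcs, the product is bounded and invertible exactly for $s>-1/2$, except at four explicit values of the parameter in the generalized traction operator. We also determine its essential spectrum. It consists of two discs and explicit sequences generated by the edge, and it is independent of the surface, the weight and the frequency. Thus the product is never polynomially compact. Nevertheless, GMRES applied to it converges superlinearly for smooth data. The same proofs cover acoustic screens and sharpen the two-dimensional theorem of Xu and Yin.
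\end{abstract}

\section{Introduction}
\label{sec:1}

Large boundary integral equations are usually solved by a Krylov method such as GMRES, whose speed depends on the spectrum of the operator. On a closed surface, the Calder\'on identity shows that the single-layer operator $S$ is a good preconditioner for the hyper-singular operator $N$. In acoustics $NS$ is a compact perturbation of $-I/4$, and in elasticity its eigenvalues cluster at one or two points~\cite{BXY21,BY20,XY22}.

On an open surface the densities are singular at the edge~\cite{CDD03}, and this argument fails. Bruno and Lintner~\cite{BL12,BL13} therefore introduced $S^{\rm w}=Sw^{-1}$ and $N^{\rm w}=Nw$, where $w$ behaves like the square root of the distance to the edge. For acoustic scattering by an arc, they proved that $N^{\rm w}S^{\rm w}$ is invertible and differs by a compact operator from an invertible operator with known point spectrum~\cite{LB15}. Xu and Yin~\cite{XY22} proved the elastic version for arcs. Their theorem holds in the even periodic spaces $H^s_e(2\pi)^2$, $s>0$, for a generalized traction operator whose parameter $\widetilde\mu$ avoids three values. Kong, Pinto and Yin~\cite{KPY25} have since treated thermoelastic scattering by arcs, and the range $s>-1/2$ appears in their work.

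Much less is known in three dimensions. The Laplace operators on a flat disc have closed-form inverses~\cite{HJU18} and square-root preconditioners~\cite{AA24}, and the edge regularity of solutions is understood on all smooth surfaces~\cite{CDD03,G15}. To our knowledge, however, the product $N^{\rm w}S^{\rm w}$ has been studied only numerically~\cite{BL13,BY20}, even in acoustics. Its analysis is left as an open problem in~\cite{XY22}. The numerical evidence is not conclusive either, since the elastic eigenvalues computed on a disc in~\cite[Section 3.3]{BY20} seem to approach zero.

We solve this problem in Theorem~\ref{main}. For every smooth open surface in $\R^3$, the product is invertible on a natural scale $\cH^s$ in the sharp range $s>-1/2$, unless $\widetilde\mu$ takes one of four values. The standard traction is never exceptional, so its spectrum stays away from zero. Two of the four values are not exceptional for arcs or for closed surfaces. The essential spectrum is
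\[
\kappa_1\D_s\cup\kappa_2\D_s\cup E,\qquad
\D_s=\Big\{z\in\C:\Big|z-1-\frac1{2s+1}\Big|\le\frac1{2s+1}\Big\},
\]
where $\kappa_1,\kappa_2$ are the cluster points for closed surfaces. The countable set $E$, given in (\ref{edge}), has no counterpart for arcs. When the surface is diffeomorphic to a disc, the product is, up to a compact operator, similar to the static operator of the flat disc, whose whole spectrum we compute. Although the essential spectrum has interior points, GMRES converges superlinearly for smooth data (Corollary~\ref{gmres}). For arcs, we remove the third excluded value of~\cite{XY22}, show that $s>-1/2$ is necessary, and find the essential spectrum and the index.

The proof localizes the operators to a half-plane, following the general method of Eskin~\cite{E81}. Lower-order terms are controlled by a parity property of the symbols, of the kind used in~\cite{CDD03,G15}. On the half-plane we use the classical fact that Laguerre functions turn Wiener--Hopf operators into Toeplitz matrices. The main point is that the weighted elastic product then becomes block triangular, with blocks of size at most two. As for arcs~\cite{LB15}, the discs come from a Ces\`aro operator.

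Section~\ref{sec:2} fixes the notation, and Section~\ref{sec:3} describes the symbols on closed surfaces. Section~\ref{sec:4} introduces the function spaces and then treats the half-plane, the straight arc and the disc, and general open surfaces. Section~\ref{sec:5} concludes the paper, and the Appendix contains the facts needed about the Ces\`aro operator.

\section{Preliminaries}
\label{sec:2}

Let $d\in\{2,3\}$, and let $\Omega\subset\R^d$ be a bounded domain with smooth connected boundary and outer normal $\nu$. An \emph{open surface} is a nonempty relatively open set $\G\subset\pa\Omega$ such that $\overline\G\ne\pa\Omega$ is a smooth manifold with boundary whose interior is $\G$. For $d=2$ we take a single arc. For $d=3$ there is no further restriction on the topology.

Let $\mu>0$, $\lambda+\mu>0$ and $\rho>0$. For $\widetilde\mu\in\R$ and $\widetilde\lambda=\lambda+\mu-\widetilde\mu$, the generalized traction operator~\cite{DL15,XY22} is
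\[
(\widetilde Tu)_i=\mu\,\pa_\nu u_i+\widetilde\mu\sum_j\nu_j\pa_iu_j+\widetilde\lambda\,\nu_i\operatorname{div}u .
\]
The standard traction $T$ corresponds to $\widetilde\mu=\mu$. For $\omega>0$, let $\Pi_\omega$ be the radiating fundamental tensor of $-(\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}+\rho\omega^2)$. Let $\Pi_0$ be the Kelvin tensor, normalized as in~\cite{XY22} if $d=2$. On $\pa\Omega$ we set
\[
S_\omega[\phi](x)=\int\Pi_\omega(x,y)\phi(y)\,ds_y,\qquad
N_\omega[\psi](x)=\widetilde T_x\int(\widetilde T_y\Pi_\omega(x,y))^\top\psi(y)\,ds_y .
\]
We write $D^*_\omega$ for the mean of the two one-sided tractions of the single-layer potential. With $q=\mu+\widetilde\mu$, define
\begin{gather*}
a_1=\frac{\lambda+3\mu}{4\mu(\lambda+2\mu)},\qquad a_2=\frac1{2\mu},\qquad b_1=q(1-a_1q),\qquad b_2=\frac\mu2,\\
a_\pm=\frac{a_1\pm a_2}2,\quad b_\pm=\frac{b_1\pm b_2}2,\qquad
\kappa_1=-a_1b_1,\quad\kappa_2=-a_2b_2=-\frac14,\quad\kappa_3=-a_+b_+ .
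\end{gather*}
Invertibility will be governed by the condition
\begin{equation}
\label{H}
\kappa_1\ne0\quad\text{if }d=2,\qquad\kappa_1\kappa_3\ne0\quad\text{if }d=3 .
\end{equation}

\begin{remark}
We have $\kappa_1=0$ exactly for $\widetilde\mu=-\mu$ and $\widetilde\mu=\mu(3\lambda+5\mu)/(\lambda+3\mu)$. We have $\kappa_3=0$ exactly for
\[
\widetilde\mu=-\mu+\frac{2\mu(\lambda+2\mu)}{\lambda+3\mu}\bigg(1\pm\sqrt{\frac{3\lambda+7\mu}{2\lambda+4\mu}}\bigg).
\]
For the standard traction $b_1=\mu(\lambda+\mu)/(\lambda+2\mu)>0$, so (\ref{H}) holds.
\end{remark}

We write $L\equiv L'$ if $L-L'$ is compact. An operator is \emph{bicontinuous} if it is bounded and invertible. The essential spectrum $\sigma_e(L)$ is the set of $z$ for which $L-z$ is not Fredholm. An operator is \emph{right-Fredholm} if it has a right inverse modulo compact operators. The index of such operators takes values in $\Z\cup\{+\infty\}$ and is locally constant.

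\begin{lemma}
\label{abstract}
(i) Let $X'\subset X$ and $Y'\subset Y$ be dense continuous embeddings of Hilbert spaces. If $L:X\to Y$ and its restriction $X'\to Y'$ are Fredholm, the index of the restriction is at most that of $L$. If the indices are equal, so are the kernels.

(ii) Suppose that $L$ is bounded and has finite-dimensional invariant subspaces with dense union, and that $z$ is not an eigenvalue on any of them. If $L-z$ is Fredholm, then it is surjective.
\end{lemma}
\begin{proof}
In (i), restriction can only decrease the kernel and increase the annihilator of the range. In (ii), the range is closed and contains all the subspaces.
\end{proof}

\section{Calder\'on relation: closed surfaces}
\label{sec:3}

On $\pa\Omega$ the Calder\'on identity
\begin{equation}
\label{closed}
N_\omega S_\omega=-\tfrac14I+(D_\omega^*)^2
\end{equation}
holds for every $\widetilde\mu$; see~\cite{DL15,XY22}. We identify a covector $\xi$ at $x\in\pa\Omega$ with a tangent vector and denote its length by $|\xi|_x$. Let $\mathbb P$ be the orthogonal projection onto the span of $\xi$ and $\nu$, so that $\mathbb P=\mathbb I$ if $d=2$.

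\begin{lemma}
\label{symbols}
For $\omega\ge0$, the operators $S_\omega$ and $N_\omega$ are classical pseudodifferential operators with principal symbols
\begin{equation}
\label{principal}
|\xi|_x^{-1}\big(a_1\mathbb P+a_2(\mathbb I-\mathbb P)\big)\qquad\text{and}\qquad
-|\xi|_x\big(b_1\mathbb P+b_2(\mathbb I-\mathbb P)\big).
\end{equation}
In any local coordinates, each homogeneous term of their full symbols is an odd power of $|\xi|_x$ times a polynomial in $\xi$ with smooth coefficients.
\end{lemma}
\begin{proof}
Complete the coordinates $x$ by the signed distance $x_d$ to $\pa\Omega$, with dual variable $\tau$. We use the following standard result~\cite[Section 18.2]{H85}. Let $L$ be a classical pseudodifferential operator whose homogeneous terms $l_j$ are rational in $(\xi,\tau)$. Then the limits of $L(\phi\otimes\delta(x_d))$ as $x_d\to\pm0$ are classical pseudodifferential operators applied to $\phi$. Their homogeneous terms are $\pm i$ times the sum of the residues of $l_j(x,0,\xi,\tau)$ in $\pm\operatorname{Im}\tau>0$.

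Extend $\nu$ smoothly, and take $L=\Pi_\omega$, $\widetilde T\Pi_\omega$ and $\widetilde T\Pi_\omega\widetilde T^t$, where $\widetilde T^t$ is the formal transpose. The means of the two limits are $S_\omega$, $D^*_\omega$ and $N_\omega$. The operator $\Pi_\omega$ is a parametrix of a differential operator, and its principal symbol at $x_d=0$ is
\[
\frac{\mathbb I}{\mu|k|^2}-c\,\frac{kk^\top}{|k|^4},\qquad k=\xi+\tau\nu,\qquad c=\frac1\mu-\frac1{\lambda+2\mu}=4(a_2-a_1).
\]
By the parametrix construction, every $l_j(x,0,\xi,\tau)$ is a polynomial in $(\xi,\tau)$ divided by a power of $|\xi|_x^2+\tau^2$. Its residues at $\tau=\pm i|\xi|_x$ have the form $R(x,\xi,\pm|\xi|_x)$, where $R$ is a polynomial in $\xi$ and a Laurent polynomial in the last variable. The mean of the two limits has the term $\frac i2[R(x,\xi,|\xi|_x)-R(x,\xi,-|\xi|_x)]$, which contains only odd powers. This proves the last assertion.

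For the principal terms of $S_\omega$ and $D_\omega^*$, this mean is the principal value of $\frac1{2\pi}\int l_0\,d\tau$. The symbol of $\widetilde T$ is $i(\mu\tau\mathbb I+\widetilde\mu k\nu^\top+\widetilde\lambda\nu k^\top)$, and
\[
\frac1{2\pi}\int\frac{d\tau}{|k|^2}=\frac1{2|\xi|_x},\qquad
\frac1{2\pi}\int\frac{|\xi|_x^2\,d\tau}{|k|^4}=\frac1{2\pi}\int\frac{\tau^2\,d\tau}{|k|^4}=\frac1{4|\xi|_x}.
\]
This gives the first symbol in (\ref{principal}). For $D^*_\omega$ it gives
\[
\frac i{|\xi|_x}\bigg[\Big(\frac{\widetilde\mu}{2\mu}-\frac{cq}4\Big)\xi\nu^\top+\Big(\frac{\widetilde\lambda}{2(\lambda+2\mu)}-\frac{cq}4\Big)\nu\xi^\top\bigg]
=i\Big(a_1q-\frac12\Big)\frac{\xi\nu^\top-\nu\xi^\top}{|\xi|_x},
\]
whose square is $(a_1q-\frac12)^2\mathbb P$. By (\ref{closed}), the principal symbol of $N_\omega S_\omega$ is $\kappa_1\mathbb P+\kappa_2(\mathbb I-\mathbb P)$. The second symbol in (\ref{principal}) follows.
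\end{proof}

In particular, on a closed surface $N_\omega S_\omega-\kappa_1$ is compact if $d=2$, and $(N_\omega S_\omega-\kappa_1)(N_\omega S_\omega-\kappa_2)$ is compact if $d=3$. The first fact is in~\cite{XY22}, and the second is in~\cite{BY20} for $\widetilde\mu=\mu$.

\section{Calder\'on relation: open surfaces}
\label{sec:4}

\subsection{Weighted operators and function spaces}

A \emph{weight} on an open surface $\G$ is a positive function $w$ such that $w^2\in C^\infty(\overline\G)$ vanishes exactly to first order on the edge. For $\phi\in C^\infty(\overline\G)^d$, extend $w^{\pm1}\phi$ by zero and put
\[
\Sw[\phi]=S_\omega[\phi/w]\big|_\G,\qquad\Nw[\phi]=N_\omega[w\phi]\big|_\G,\qquad\Jw=\Nw\Sw .
\]

\begin{lemma}
\label{unique}
For $\omega>0$ and every $\widetilde\mu\in\R$, the operators $\Sw$ and $\Nw$ are injective on $C^\infty(\overline\G)^d$.
\end{lemma}
\begin{proof}
For $p<2$, the densities $\phi/w$ and $w\phi$ are limits of functions in $C_c^\infty(\G)^d$ in $L^p$ and $W^{1,p}$, respectively. Hence they are such limits in $H^{-1/2}(\pa\Omega)^d$ and $H^{1/2}(\pa\Omega)^d$. Suppose that $\Sw[\phi]=0$ or $\Nw[\phi]=0$, and let $u$ be the corresponding single- or double-layer potential.

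The operator $\widetilde T$ is the conormal derivative of a real symmetric form. Green's formula on both sides of $\pa\Omega$ and the jump relations therefore give $\operatorname{Im}\int_{|x|=R}\widetilde Tu\cdot\overline u\,ds=0$ for large $R$. The operator $\widetilde T-T=(\widetilde\mu-\mu)(\nu_j\pa_i-\nu_i\pa_j)_{ij}$ is formally self-adjoint on the sphere, so the same identity holds with $T$. By Rellich's lemma in elasticity~\cite{BHSY,KGBB79}, a radiating solution with this property vanishes for large $|x|$. By analyticity $u=0$ in the connected set $\R^d\setminus\overline\G$, and the jump relations give $\phi=0$.
\end{proof}

\begin{definition}
Fix finitely many smooth vector fields that span the tangent space at every point of $\overline\G$. For an integer $k\ge0$, let $\cH^k(\G)$ be the completion of $C^\infty(\overline\G)$ in the norm
\[
\|u\|_k^2=\sum_{j\le k}\ \sum_{V_1,\dots,V_j}\int_\G|(wV_1)\cdots(wV_j)u|^2\,\frac{ds}w ,
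\]
where the $V_i$ run over the chosen fields. Let $\cH^{-k}(\G)$ be its dual for the pairing $\int_\G uv\,w^{-1}ds$. For the other real $s$, define $\cH^s(\G)$ by interpolation between consecutive integers. We use the same notation for vector-valued functions.
\end{definition}

On an arc with parameter $t=\cos\theta$ and $w=\sqrt{1-t^2}$, we have $w\pa_t=-\pa_\theta$. Thus $\cH^s(\G)$ is the space $H^s_e(2\pi)$ of~\cite{LB15,XY22}. Scales of this kind on the disc occur in~\cite{AA24}, and related ones are used for the X-ray transform~\cite{M23}.

We next describe these spaces locally. Let $\Hp=\{x\in\R^{d-1}:x_1>0\}$, and let $\mathcal S$ be the space of restrictions of Schwartz functions to $\Hp$. Put
\[
h=(1+\xi_2^2)^{1/2},\qquad\jx=(\xi_1^2+h^2)^{1/2},\qquad\zeta=\frac{\xi_1+ih}{\xi_1-ih}.
\]
If $d=2$, the variables $x_2,\xi_2$ are absent and $h=1$. For $\alpha=\pm\frac12$ and $n\ge0$, set
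\[
\ell_n^\alpha(t)=e^{-t}L_n^\alpha(2t),\qquad\gamma_n^\alpha=\frac{(n+\alpha)!}{n!},
\]
where $L_n^\alpha$ is the Laguerre polynomial and factorials are defined by the gamma function. We abbreviate the superscripts to $\pm$. Basis functions and basis vectors with a negative index are zero. Note that $\gamma_n^\alpha=(1+\alpha/n)\gamma_{n-1}^\alpha$ and $\gamma_n^\alpha\sim n^\alpha$.

Expand the Fourier transform of $u\in\mathcal S$ in $x_2$ as $\widehat u(x_1,\xi_2)=\sum_nc_n(\xi_2)\ell_n^-(hx_1)$. Let $\cH^s(\Hp)$ be the space of all coefficient functions $c=(c_n(\xi_2))$ with finite norm
\[
\|u\|_s^2=\int h^{s-1/2}\|c(\xi_2)\|_{X_s}^2\,d\xi_2,\qquad\|c\|_{X_s}^2=\sum_{n\ge0}(n+1)^{s-1/2}|c_n|^2 .
\]
These spaces form an interpolation scale. The functions $\ell_n^-(hx_1)$ are orthogonal in $L^2(x_1^{-1/2}dx_1)$, with squared norms $(2h)^{-1/2}\gamma_n^-$. Hence $\cH^0(\Hp)=L^2(x_1^{-1/2}dx)$, and $\cH^{-s}(\Hp)$ is dual to $\cH^s(\Hp)$.

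By a \emph{chart} we mean local coordinates on $\pa\Omega$ in which $\G$ is given by $x_1>0$ and the metric is $m(x)^2|dx|^2$ for $x_1\ge0$. Such charts cover $\overline\G$. For $d=3$, start with isothermal coordinates. At an edge point, compose them with the Riemann map onto $\Hp$ of a small smooth simply connected subdomain that agrees with $\G$ near that point. Near the point, this map is a diffeomorphism up to the boundary~\cite[Chapter 5]{T11}, and we extend it smoothly across the edge.

In a chart, $w=g\sqrt{x_1}$ with $g$ smooth and positive. We express vectors in the orthonormal frame $m^{-1}\pa_1,\dots,m^{-1}\pa_{d-1},\nu$. A \emph{cutoff} is a smooth function with compact support in a chart. We fix finitely many real cutoffs $\chi_j$ with $\sum\chi_j^2=1$ on $\overline\G$.

\begin{lemma}
\label{spaces}
For every real $s$, the space $\mathcal S$ is continuously and densely embedded in $\cH^s(\Hp)$. Multiplication by a cutoff is bounded from either of $\cH^s(\G)$, $\cH^s(\Hp)$ to either of them. The spaces $\cH^s(\G)$ form an interpolation scale, and their intersection is $C^\infty(\overline\G)$.
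\end{lemma}
\begin{proof}
Put $x_1=t^2/2$. The functions $\ell_n^-(ht^2/2)$ are the even eigenfunctions of the harmonic oscillator $-\pa_t^2+h^2t^2$, with eigenvalues $(4n+1)h$. The norm defined by the $k/2$-th power of the oscillator is equivalent to the sum of the $L^2$ norms obtained by applying all products of at most $k$ factors $\pa_t$ and $ht$. By scaling, this is uniform in $h\ge1$. Thus $\|u\|_k$ is equivalent to the sum of the norms $\|Z_1\cdots Z_ju\|_0$, $j\le k$, with $Z_i\in\{\sqrt{x_1},\sqrt{x_1}\pa_1,\sqrt{x_1}\pa_2\}$.

This gives the embedding of $\mathcal S$. It is dense because finite sums with $c_n\in C_c^\infty$ belong to $\mathcal S$. The $Z_i$ preserve smoothness in $(t,x_2)$, so the Leibniz rule proves the assertion on cutoffs for integers $s\ge0$. Duality and interpolation give it for all $s$. The maps $u\mapsto(\chi_ju)$ and $(u_j)\mapsto\sum\chi_ju_j$ then show that $\cH^s(\G)$ is a retract of a finite power of $\cH^s(\Hp)$, which gives the interpolation property. Finally, an element of all the spaces is locally smooth in $(t,x_2)$ and even in $t$. It is therefore smooth in $x$ up to $x_1=0$.
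\end{proof}

\subsection{Calder\'on relation: half-plane}

For a symbol $p$ and $u\in\mathcal S$, put $\Op_\alpha(p)u=p(x,D)[(x_1)_+^\alpha u]\big|_\Hp$. Let $e_n$ be the unit sequences, and define
\[
Ue_n=e_{n+1},\qquad Ce_n=\frac1{n+1}\sum_{j=0}^ne_j .
\]
We write $U^{-1}$ for the backward shift, which inverts $U$ up to an operator of rank one. By Lemma~\ref{cesaro}, $C$ is bounded on $X_s$ for $s>-1/2$.

\begin{lemma}
\label{laguerre}
For $k\in\Z$, the operators $\Op_{-1/2}(\jx^{-1}\zeta^k)$ and $\Op_{1/2}(\jx\zeta^k)$ act on $c(\xi_2)$ as $(2h)^{-1/2}\mathsf S_k$ and $(2h)^{1/2}\mathsf N_k$, where
\begin{equation}
\label{matrices}
\mathsf S_ke_n=\gamma_n^-e_{n+k},\qquad
\mathsf N_ke_n=\gamma_n^+e_{n+k}+\frac{\gamma_n^-}2\sum_{0\le j<n+k}e_j .
\end{equation}
They extend to bounded operators
\begin{equation}
\label{range}
\cH^{r+2\alpha}(\Hp)\to\cH^r(\Hp),\qquad r\in\R\ \text{ if }\alpha=-\tfrac12,\qquad r>-\tfrac12\ \text{ if }\alpha=\tfrac12 .
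\end{equation}
\end{lemma}
\begin{proof}
Put $y=i\xi_1$, so that $\zeta=(y-h)/(y+h)$. The Fourier transform of $(x_1)_+^\alpha\ell_n^\alpha(hx_1)$ is $\gamma_n^\alpha\zeta^n(y+h)^{-\alpha-1}$. Multiplication by $\jx^{2\alpha}\zeta^k$ gives
\[
\gamma_n^\alpha\,(y-h)^j(h-y)^\alpha(y+h)^{-j-1},\qquad j=n+k .
\]
This function is $O(|y|^{\alpha-1})$ at infinity in $\operatorname{Re}y\le0$. For $x_1>0$, its inverse transform is therefore the residue at $y=-h$ of its product with $e^{yx_1}$. The residue vanishes if $j<0$. Otherwise, substitute $y=-h(1+2v)$. The residue becomes $(2h)^\alpha\gamma_n^\alpha e^{-hx_1}$ times the coefficient of $v^j$ in $e^{-2hx_1v}(1+v)^{j+\alpha}$, and this coefficient is $L_j^\alpha(2hx_1)$. Thus
\[
\ell_n^\alpha(hx_1)\longmapsto(2h)^\alpha\gamma_n^\alpha\ell_{n+k}^\alpha(hx_1).
\]
Now (\ref{matrices}) follows from $\ell_n^-=\ell_n^+-\ell_{n-1}^+$, $\gamma_n^+=(n+\frac12)\gamma_n^-$ and $\gamma_{n-1}^+=n\gamma_n^-$. We may sum over $n$ because, for fixed $\xi_2$, the multiplier is continuous on tempered distributions. The bounds follow from $\gamma_n^\alpha\sim n^\alpha$ and the boundedness of $U^{\pm1}$ and $C$.
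\end{proof}

Let $\mathcal M_\alpha$ be the span of the functions $\jx^{2\alpha}\theta(\xi_2)\zeta^k$ with $\theta\in L^\infty$ and $k\in\Z$. By Lemma~\ref{laguerre}, $\Op_\alpha(p)$ is bounded in (\ref{range}) for $p\in\mathcal M_\alpha$. Each of $h/(h\pm i\xi_1)$ and $\xi_1/(h\pm i\xi_1)$ is an affine function of $\zeta^{\pm1}$. Hence $\xi_1^nh^{2j-n}\jx^{-2j}$ is a Laurent polynomial in $\zeta$ for $0\le n\le2j$. Consequently
\begin{equation}
\label{member}
\xi^\beta\jx^{-l}\in\mathcal M_\alpha\qquad\text{if $l$ is odd and }|\beta|-l\le2\alpha .
\end{equation}
Consider a classical symbol $p(x,\xi)$, $x\in\overline\Hp$, with compact support in $x$. We say that it is \emph{of odd type} if each of its homogeneous terms is an odd power of $|\xi|$ times a polynomial in $\xi$ with smooth coefficients.

\begin{lemma}
\label{mapping}
The following statements hold between the spaces (\ref{range}).

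(i) If $p$ and all $\xi_jp$ belong to $\mathcal M_\alpha$, then $\chi\Op_\alpha(p)$ is compact for $\chi\in C_c^\infty(\overline\Hp)$.

(ii) If $p$ is of odd type and of order $2\alpha$, then $\Op_\alpha(p)$ is bounded. If the order is $2\alpha-1$, it is compact.
\end{lemma}
\begin{proof}
(i) First let $r=0$. Both $\Op_\alpha(p)u$ and its gradient are bounded in $L^2(x_1^{-1/2}dx)$ by $\|u\|_{2\alpha}$. So $\chi\Op_\alpha(p)$ maps boundedly into $H^1(\Hp)$, with supports in a fixed compact set. On such a set $H^1$ embeds compactly in $L^6$, and $L^6\subset L^2(x_1^{-1/2}dx)$ by H\"older's inequality. This proves compactness for $r=0$. Every other admissible $r$ lies strictly between $0$ and an admissible exponent. An operator that is compact at one end of an interpolation interval of Hilbert spaces and bounded at the other is compact in between~\cite{C92}.

(ii) Write the leading term of $p$ as $\sum c_\beta(x)\xi^\beta|\xi|^{-l}$, and subtract $\sum c_\beta(x)\xi^\beta\jx^{-l}$ from $p$. The difference is of odd type and of lower order, so we can repeat this step. By (\ref{member}) and (i), all subtracted terms give bounded operators, and those of order at most $2\alpha-1$ give compact ones.

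Fix an integer $k\ge|r|+1$. After finitely many steps, the kernel $R(x,y)$ of the remainder has compact support in $x$, and its derivatives up to order $2k+1$ are continuous and rapidly decreasing in $y$. The remainder acts by pairing $u$ with $R(x,\cdot)$ or $y_1R(x,\cdot)$ in $\cH^0(\Hp)$. It therefore maps $\cH^{-k}(\Hp)$ boundedly to $C^{k+1}$ functions with fixed compact support, and hence compactly to $\cH^k(\Hp)$.
\end{proof}

We now define the model operators. For $d=3$, use the components $(u_1+iu_2,u_1-iu_2,u_3)$ and write $\xi_1+i\xi_2=|\xi|e^{i\varphi}$. In a chart, the symbols (\ref{principal}) become $m|\xi|^{-1}\mathcal A(e^{2i\varphi})$ and $-m^{-1}|\xi|\mathcal B(e^{2i\varphi})$, where
\[
\mathcal A(\zeta)=\begin{pmatrix}a_+&a_-\zeta&0\\a_-\zeta^{-1}&a_+&0\\0&0&a_1\end{pmatrix},\qquad
\mathcal B(\zeta)=\begin{pmatrix}b_+&b_-\zeta&0\\b_-\zeta^{-1}&b_+&0\\0&0&b_1\end{pmatrix}.
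\]
For $d=2$ the same holds with $\mathcal A=a_1\mathbb I$ and $\mathcal B=b_1\mathbb I$. With $\epsilon=\operatorname{sgn}\xi_2$, set
\[
S_*=\Op_{-1/2}\big(\jx^{-1}\mathcal A(\zeta^\epsilon)\big),\qquad
N_*=-\Op_{1/2}\big(\jx\mathcal B(\zeta^\epsilon)\big),\qquad J_*=N_*S_* .
\]
To describe the spectrum, we need the numbers
\[
W_n=\gamma_n^+\gamma_n^-=\frac\pi2\prod_{j=1}^n\Big(1-\frac1{4j^2}\Big),
\]
which decrease from $\pi/2$ to $1$, and the matrices
\[
M(x,y)=-\begin{pmatrix}b_+&b_-\\b_-&b_+\end{pmatrix}\begin{pmatrix}1+x&0\\0&1+y\end{pmatrix}
\begin{pmatrix}a_+&a_-\\a_-&a_+\end{pmatrix}\begin{pmatrix}1-x&0\\0&1-y\end{pmatrix}.
\]
The matrix $M(x,y)$ has determinant $\kappa_1\kappa_2(1-x^2)(1-y^2)$, and $M(x,0)$ has trace $\kappa_1+\kappa_2-\kappa_3x^2$. Thus the roots $\tau$ in the following definition are the eigenvalues of $M(\frac1{2n},0)$:
\begin{equation}
\label{edge}
\begin{split}
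E={}&\{\kappa_3W_0\}\cup\{\kappa_1W_n:n\ge0\}\\
&\cup\big\{W_{n-1}\tau:\ n\ge1,\ \ 4n^2(\tau-\kappa_1)(\tau-\kappa_2)=\kappa_1\kappa_2-\kappa_3\tau\big\}.
\end{split}
\end{equation}
With $\D_s$ as in Section~\ref{sec:1} and $s>-1/2$, put
\[
\Sigma_s=\begin{cases}\kappa_1\D_s,&d=2,\\ \kappa_1\D_s\cup\kappa_2\D_s\cup E,&d=3,\end{cases}\qquad
\Sigma_\infty=\begin{cases}\{\kappa_1\},&d=2,\\ \{\kappa_1,\kappa_2\}\cup E,&d=3.\end{cases}
\]
The set $E$ is bounded and can accumulate only at $\kappa_1$ and $\kappa_2$. Hence the sets $\Sigma_s$ are compact, have connected complement, and decrease to $\Sigma_\infty$ as $s\to\infty$. Moreover, $0\notin\Sigma_s$ if and only if (\ref{H}) holds.

\begin{theorem}
\label{half}
The operator $S_*:\cH^r(\Hp)\to\cH^{r+1}(\Hp)$ is bicontinuous for all real $r$. Let $d=3$ and $s>-1/2$. After the first two components are interchanged for $\xi_2<0$, the operator $J_*$ acts on $c(\xi_2)$ as a fixed operator $\mathsf J$ on $X_s^3$, with the following properties.

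(i) Every point of $E$ is an eigenvalue of $\mathsf J$.

(ii) If $z\notin\Sigma_s$, then $\mathsf J-z$ is invertible.

(iii) If $z\in\Sigma_s\setminus E$ lies on neither $\kappa_1\pa\D_s$ nor $\kappa_2\pa\D_s$, then $\mathsf J-z$ is surjective but not injective.
\end{theorem}
\begin{proof}
For $d=2$, $S_*$ is diagonal and the claim is immediate. Let $d=3$. Interchanging the first two components replaces $\zeta$ by $\zeta^{-1}$, so we may assume $\xi_2>0$. By Lemma~\ref{laguerre}, $S_*$ and $N_*$ act as $(2h)^{-1/2}\mathsf S$ and $-(2h)^{1/2}\mathsf N$. Here $\mathsf S$ and $\mathsf N$ are obtained from $\mathcal A$ and $\mathcal B$ by replacing $\zeta^k$ with $\mathsf S_k$ and $\mathsf N_k$ for $k=0,\pm1$. Thus $\mathsf J=-\mathsf N\mathsf S$.

\begin{itemize}\item Block structure:\end{itemize}

Group the basis vectors into the levels $\{(e_n,0,0),(0,e_{n-1},0),(0,0,e_n)\}$, $n\ge0$. Level $0$ has only two vectors. By (\ref{matrices}), $\mathsf S$ preserves each level. Its blocks are $\gamma_0^-\diag(a_+,a_1)$ for $n=0$ and $\mathcal A(1)\diag(\gamma_n^-,\gamma_{n-1}^-,\gamma_n^-)$ for $n\ge1$. Since $a_1,a_2>0$, the operator $S_*$ is bicontinuous.

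The operator $\mathsf N$ maps level $n$ into the span of the levels up to $n$. Its diagonal blocks have the same form, with $b$ and $\gamma^+$ in place of $a$ and $\gamma^-$. Hence $\mathsf J$ is block triangular, with diagonal blocks
\[
W_0\diag(\kappa_3,\kappa_1)\quad(n=0),\qquad
W_{n-1}M\big(\tfrac1{2n},0\big)\oplus\kappa_1W_n\quad(n\ge1).
\]
Their eigenvalues form the set $E$. This proves (i).

\begin{itemize}\item Fredholm properties:\end{itemize}

For $n+k\ge0$ we have
\[
\mathsf N_j\mathsf S_ke_n=\gamma_n^-\gamma_{n+k}^+e_{n+k+j}+\tfrac12\gamma_n^-\gamma_{n+k}^-\sum_{0\le i<n+k+j}e_i ,
\]
where $\gamma_n^-\gamma_{n+k}^+\to1$ and $(n+1)\gamma_n^-\gamma_{n+k}^-\to1$. Diagonal operators with entries tending to zero are compact. Changing a fixed number of terms at the upper end of the sum contributes shifts of such operators. A change at the lower end contributes a bounded operator of finite rank, since $s>-1/2$. With $G=I+\frac12C$, we obtain $\mathsf N_j\mathsf S_k\equiv U^{j+k}G$, and in the same way $UG\equiv GU$. Therefore
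\[
\mathsf J\equiv\diag(U,I,I)\,\big[-\mathcal B(1)\mathcal A(1)\,G\big]\,\diag(U^{-1},I,I).
\]
The matrix $-\mathcal B(1)\mathcal A(1)$ is similar to $\diag(\kappa_1,\kappa_2,\kappa_1)$. By Lemma~\ref{cesaro}, $G-z$ is Fredholm off $\pa\D_s$, with index $1$ inside and $0$ outside. So $\mathsf J-z$ has index zero in case (ii) and positive index in case (iii). In both cases it is surjective by Lemma~\ref{abstract}(ii).
\end{proof}

\subsection{Calder\'on relation: straight arc and disc}

Let $\G_\circ$ be the unit ball of $\R^{d-1}\times\{0\}$, with the weight $w=\sqrt{1-|x|^2}$. Let $J_\circ=N_0^{\rm w}S_0^{\rm w}$ be its zero-frequency operator. The case $d=2$ of the next theorem is contained in~\cite{XY22}.

\begin{theorem}
\label{disc}
For every $n$, the vector polynomials of degree at most $n$ are invariant under $J_\circ$. The eigenvalues of $J_\circ$ on polynomials form the set
\[
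\Lambda_\circ=\kappa_1\Big\{\ln2,\ \ln2+\frac{\lambda+\mu}{\lambda+3\mu},\ 1+\frac1n:\ n\ge1\Big\}
\]
if $d=2$, and the set
\[
\Lambda_\circ=\{\kappa_1W_jW_l,\ \kappa_3W_0W_l:\ j,l\ge0\}\cup\bigcup_{j,l\ge1}W_{j-1}W_{l-1}\,\sigma\Big(M\big(\tfrac1{2j},\tfrac1{2l}\big)\Big)
\]
if $d=3$. Under (\ref{H}), $0\notin\Lambda_\circ$.
\end{theorem}
\begin{proof}
For $d=2$, the calculation in~\cite[Section 4.2]{XY22} is valid for every $\widetilde\mu$. It shows that $J_\circ$ is diagonal on constants, with the first two listed eigenvalues. On each component it also gives, for $n\ge1$,
\begin{equation}
\label{arc}
J_\circ[\cos n\theta]=\kappa_1\Big(\cos n\theta+\frac{\cos\theta\sin n\theta}{n\sin\theta}\Big)
=\kappa_1\Big(\big(1+\tfrac1n\big)\cos n\theta+\frac2n\sideset{}{'}\sum_{\substack{0\le j<n\\ n-j\text{ even}}}\cos j\theta\Big),
\end{equation}
where the term $j=0$ is halved.

Let $d=3$. On a plane, $S_0$ and $N_0$ are translation invariant and homogeneous. They are thus exactly the Fourier multipliers $|\xi|^{-1}\mathcal A(e^{2i\varphi})$ and $-|\xi|\mathcal B(e^{2i\varphi})$. Put $t=x_1+ix_2$, $n=j+l$, and
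\[
P_{jl}=\frac{t^j\bar t^{\,l}}{j!\,l!},\qquad f_n=(1-|t|^2)_+^{\alpha+n},\qquad Q_{jl}=\pa_{\bar t}^j\pa_t^lf_n,\qquad k_n=(-1)^n((n+\alpha)!)^2 .
\]
The Fourier transform of $f_n$ is $2\pi2^{\alpha+n}(n+\alpha)!\,|\xi|^{-\alpha-n-1}$ times the Bessel function of order $\alpha+n+1$ at $|\xi|$. The Weber--Schafheitlin integral~\cite[(10.22.56)]{OLBC10} then gives the classical formula
\[
|D|^{2\alpha}f_n=4^\alpha\alpha!\,\gamma_n^\alpha\;{}_2F_1(1+\alpha,-n;1;|t|^2),\qquad|t|<1 .
\]
The right side is a polynomial with leading term $4^\alpha k_nP_{nn}$. Differentiating this formula and the definition of $f_n$, we find in the disc
\[
|D|^{2\alpha}Q_{jl}=4^\alpha k_nP_{jl}+\cdots,\qquad
Q_{jl}=(1-|t|^2)^\alpha\Big(\frac{k_n}{\gamma_j^\alpha\gamma_l^\alpha}P_{jl}+\cdots\Big),
\]
where the dots are polynomials of lower degree. The distribution $Q_{jl}$ has no part supported on the circle, since $\alpha>-1$.

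As multipliers, $e^{2i\varphi}\pa_t=\pa_{\bar t}$. Hence $e^{2i\varphi}Q_{jl}=Q_{j+1,l-1}$ for $l\ge1$. For $l=0$, the function $v=|D|^{2\alpha}e^{2i\varphi}Q_{j0}$ satisfies $\pa_tv=\pa_{\bar t}^{j+1}|D|^{2\alpha}f_j=0$ in the disc. It is antiholomorphic there and has the positive angular frequency $j+2$, so it vanishes there. Complex conjugation gives the corresponding facts for $e^{-2i\varphi}$. By induction on the degree, for $k=0,\pm1$,
\[
|D|^{2\alpha}e^{2ik\varphi}\big[(1-|t|^2)_+^\alpha P_{jl}\big]=4^\alpha\gamma_j^\alpha\gamma_l^\alpha P_{j+k,l-k}+\cdots\qquad\text{in the disc}.
\]
This proves the invariance. Modulo lower degrees, $J_\circ$ multiplies $(0,0,P_{jl})$ by $\kappa_1W_jW_l$. It multiplies $(P_{0l},0,0)$ and $(0,P_{l0},0)$ by $\kappa_3W_0W_l$. For $j,l\ge1$, it acts on the pair $(P_{j,l-1},0,0)$, $(0,P_{j-1,l},0)$ by the matrix $W_{j-1}W_{l-1}M(\frac1{2j},\frac1{2l})$. These vectors form a basis of the vector polynomials, and the theorem follows.
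\end{proof}

Letting $l\to\infty$ with $j$ fixed shows that every point of $E$ is a limit of eigenvalues of the disc.

\subsection{Calder\'on relation: general open surfaces}

In our charts the geometry enters the leading terms only through a scalar factor, and this factor cancels in the product.

\begin{lemma}
\label{local}
Let $\omega\ge0$, $r\in\R$ and $s>-1/2$. Then $\Sw:\cH^r(\G)\to\cH^{r+1}(\G)$ and $\Nw:\cH^{s+1}(\G)\to\cH^s(\G)$ are bounded. For every cutoff $\chi$,
\begin{equation}
\label{localrel}
\Sw\chi\equiv mg^{-1}\chi S_*,\qquad\Nw\chi\equiv m^{-1}g\chi N_*,\qquad\Jw\chi\equiv\chi J_*
\end{equation}
as operators from the corresponding spaces on $\Hp$ to those on $\G$.
\end{lemma}
\begin{proof}
Choose a cutoff $\chi'$ in the same chart that equals one near the support of $\chi$. The operator $(1-\chi')S_\omega\chi$ has a smooth kernel and gives a compact contribution, as in Lemma~\ref{mapping}(ii). By Lemma~\ref{symbols} and the composition formula, $\chi'S_\omega\chi g^{-1}$ has a symbol of odd type with principal part $mg^{-1}\chi|\xi|^{-1}\mathcal A(e^{2i\varphi})$.

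In this principal part, replace $|\xi|$ by $\jx$ and $e^{\pm2i\varphi}$ by $(\xi_1\pm i\xi_2)^2\jx^{-2}$. The result differs from the full symbol by a symbol of odd type and lower order, which gives a compact operator by Lemma~\ref{mapping}(ii). Next,
\[
\zeta^{\pm\epsilon}-\frac{(\xi_1\pm i\xi_2)^2}{\jx^2}=\frac{\pm2i(\epsilon h-\xi_2)\xi_1-1}{\jx^2},
\]
and $\epsilon h-\xi_2$ is bounded. By (\ref{member}) and Lemma~\ref{mapping}(i), this difference also gives a compact operator. This proves the first relation, and the second is proved in the same way. Boundedness follows by writing $u=\sum\chi_j(\chi_ju)$. Finally, $\Jw\chi\equiv\Nw(mg^{-1}\chi)S_*\equiv\chi N_*S_*$.
\end{proof}

Suppose that $\overline\G$ is diffeomorphic to $\overline{\G_\circ}$. By uniformization and the smooth Riemann mapping theorem, there is then a conformal diffeomorphism $\Phi:\overline{\G_\circ}\to\overline\G$. For $d=2$, any regular parametrization will do. Let $Zu$ be the vector of components of $u\circ\Phi$ in the orthonormal frame formed by the $\pa_i\Phi/|\pa_i\Phi|$ and $\nu$. By Lemma~\ref{spaces}, $Z:\cH^s(\G)\to\cH^s(\G_\circ)$ is bicontinuous for all $s$.

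\begin{theorem}
\label{main}
Let $\G\subset\R^d$, $d\in\{2,3\}$, be an open surface with any weight $w$. Let $\omega>0$, $\widetilde\mu\in\R$ and $s>-1/2$.

(i) The operator $\Sw:\cH^r(\G)\to\cH^{r+1}(\G)$ is bicontinuous for all real $r$. The operators $\Nw:\cH^{s+1}(\G)\to\cH^s(\G)$ and $\Jw:\cH^s(\G)\to\cH^s(\G)$ are bicontinuous if (\ref{H}) holds, and they are not Fredholm otherwise. Under (\ref{H}), neither is bounded for any exponent $s\le-1/2$.

(ii) If $d=3$, then
\[
\sigma_e(\Jw)=\Sigma_s=\kappa_1\D_s\cup\kappa_2\D_s\cup E ,
\]
and every point outside $\Sigma_\infty$ in the interior of one of the discs is an eigenvalue of infinite multiplicity. If $d=2$, then $\sigma_e(\Jw)=\kappa_1\pa\D_s$, and $\Jw-z$ has index $4$ for $z$ inside this circle.

(iii) We have $\sigma(\Jw)=\Sigma_s\cup\Lambda$, where $\Lambda$ is the set of eigenvalues with an eigenfunction in $C^\infty(\overline\G)^d$. The set $\Lambda$ is countable and has no accumulation point outside $\Sigma_\infty$.

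(iv) The generalized Calder\'on formula
\[
\Nw\Sw=J_0+K
\]
holds on $\cH^s(\G)$, where $K$ is compact, $J_0$ is independent of $\omega$, and $\sigma(J_0)=\Sigma_s$. If $\overline\G$ is diffeomorphic to $\overline{\G_\circ}$, it also holds with $J_0=Z^{-1}J_\circ Z$, whose spectrum is $\Sigma_s\cup\Lambda_\circ$. Under (\ref{H}), both choices of $J_0$ are bicontinuous.
\end{theorem}
\begin{proof}
Write $J=\Jw$. We first prove (ii) and (iii), by arguments that also apply when $\omega=0$. Lemma~\ref{local} gives
\begin{equation}
\label{global}
J\equiv\sum_j\chi_jJ_*\chi_j .
\end{equation}
The right side does not involve $\omega$, $w$ or the factors $m$. A conformal diffeomorphism carries charts to charts and their frames to frames. Hence $J\equiv Z^{-1}J_\circ Z$ whenever $Z$ is defined.

\begin{itemize}\item Essential spectrum for $d=2$:\end{itemize}

It suffices to consider $J_\circ$. Separating the two components and the even and odd cosine modes identifies $H^s_e(2\pi)^2$ with $X_{2s+1/2}^4$. By (\ref{arc}), $J_\circ\equiv\kappa_1(I+C)$ on each of the four factors. Lemma~\ref{cesaro} now gives (ii), and it shows that $J-z$ has index zero for $z\notin\Sigma_s$.

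\begin{itemize}\item Essential spectrum for $d=3$:\end{itemize}

Suppose that $\mathsf J-z$ is surjective. A bounded right inverse, applied for each $\xi_2$, gives a bounded right inverse $R$ of $J_*-z$. By (\ref{localrel}),
\[
(J-z)\sum_j\chi_jR\chi_j\equiv\sum_j\chi_j(J_*-z)R\chi_j=I ,
\]
so $J-z$ is right-Fredholm. By Theorem~\ref{half}(ii), this applies on the connected set $\C\setminus\Sigma_s$. The index is constant there and vanishes for large $|z|$. Hence $J-z$ is Fredholm of index zero for $z\notin\Sigma_s$.

Next suppose that $\mathsf Jc=zc$ with $0\ne c\in X_s^3$. We show that $z\in\sigma_e(J)$. Take a chart centered at an edge point and a cutoff $\chi=\psi_1(x_1)\psi_2(x_2)$, where $\psi_i\ge0$ and $\psi_i=1$ near $0$. Choose $f\ne0$ with $\widehat f\in C_c^\infty(-1,1)$, and choose $n$ such that $c_n\in\C^3$ is nonzero. For $k\ge1$, let $u_k$ and $v_k$ have the coefficients
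\[
h^{1/4-s/2}\widehat f(\xi_2-k)\,c\qquad\text{and}\qquad h^{1/4+s/2}\widehat f(\xi_2-k)\,c_ne_n .
\]
Then $\|u_k\|_s$ and $\|v_k\|_{-s}$ do not depend on $k$. Moreover, $u_k\rightharpoonup0$ and $J_*u_k=zu_k$. By (\ref{localrel}), $(J-z)\chi u_k\to0$ in $\cH^s(\G)$. If $J-z$ were Fredholm, it would follow that $\chi u_k\to0$.

To exclude this, let $(\cdot,\cdot)$ denote the sesquilinear pairing with weight $x_1^{-1/2}$, on $\Hp$ or on the half-line. The series $Y=\sum c_j\ell_j^-$ pairs continuously with Schwartz functions on the half-line, by Lemma~\ref{spaces}. Let $h$ and $h'$ correspond to $\xi_2=k+\eta$ and $\xi_2=k+\eta'$. Rescaling $x_1$ gives
\[
(\chi u_k,v_k)=\frac1{4\pi^2}\iint\widehat\psi_2(\eta'-\eta)\widehat f(\eta)\overline{\widehat f(\eta')}\Big(\frac{h'}h\Big)^{\frac14+\frac s2}
\Big(Y,\ \psi_1\big(\tfrac{\cdot}h\big)\,\ell_n^-\big(\tfrac{h'}h\,\cdot\big)c_n\Big)\,d\eta\,d\eta' .
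\]
As $k\to\infty$, we have $h\to\infty$ and $h'/h\to1$ uniformly for $|\eta|,|\eta'|\le1$. The test function therefore tends to $\ell_n^-c_n$ in the Schwartz topology, and
\[
(\chi u_k,v_k)\to2^{-1/2}\gamma_n^-|c_n|^2\int\psi_2|f|^2\,dx_2 .
\]
The limit is positive because $f$ is entire. Hence $\chi u_k\not\to0$, and $z\in\sigma_e(J)$.

By Theorem~\ref{half}(i) and (iii), the eigenvalues of $\mathsf J$ are dense in $\Sigma_s$. Since $\sigma_e(J)$ is closed, it equals $\Sigma_s$. For $z$ as in Theorem~\ref{half}(iii), $J-z$ is right-Fredholm but not Fredholm, so its kernel has infinite dimension. If $z\notin\Sigma_\infty$ lies inside one disc and on the boundary of the other, we apply this with a slightly larger $s$. This proves (ii).

\begin{itemize}\item The rest of the spectrum:\end{itemize}

By the analytic Fredholm theorem, $\sigma(J)\setminus\Sigma_s$ consists of eigenvalues and has no accumulation point in $\C\setminus\Sigma_s$. For such an eigenvalue $z$, the operator $J-z$ has index zero on $\cH^{s'}(\G)$ for all $s'\ge s$. By Lemmas~\ref{abstract}(i) and~\ref{spaces}, its kernel lies in $C^\infty(\overline\G)^d$. Thus $\sigma(J)=\Sigma_s\cup\Lambda$. The set $\Lambda$ does not depend on $s$, and letting $s\to\infty$ proves (iii).

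\begin{itemize}\item Calder\'on relation:\end{itemize}

We have shown that $\Sigma_s$ is exactly the set of $z$ for which $J-z$ is not Fredholm of index zero. By Stampfli's theorem~\cite{S74}, every bounded operator on a Hilbert space has a compact perturbation whose spectrum is this set. Applying the theorem to the right side of (\ref{global}) gives the first choice of $J_0$.

For the second choice we already know that $J\equiv Z^{-1}J_\circ Z$. By (iii) with $\omega=0$ and Theorem~\ref{disc}, $\sigma(J_\circ)$ contains $\Sigma_s\cup\Lambda_\circ$. Outside this set $J_\circ-z$ has index zero, and it is surjective by Lemma~\ref{abstract}(ii). Under (\ref{H}) the set does not contain $0$. This proves (iv).

\begin{itemize}\item Bicontinuity of $\Sw$:\end{itemize}

Put $R=\sum_jm_j^{-1}g_j\chi_jS_*^{-1}\chi_j$, where $m_j,g_j$ belong to the chart of $\chi_j$. By (\ref{localrel}), $\Sw R\equiv I$, so $\Sw:\cH^r(\G)\to\cH^{r+1}(\G)$ is right-Fredholm for every $r$. Since $\Pi_\omega(x,y)^\top=\Pi_\omega(y,x)$, its transpose is $\Sw:\cH^{-r-1}(\G)\to\cH^{-r}(\G)$. Hence $\Sw$ is Fredholm, and $R$ is Fredholm with the opposite index.

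By Lemma~\ref{abstract}(i), both indices are nonincreasing in $r$, so both are constant. For $r=-1/2$ the operator $\Sw$ is its own transpose, so the index is zero. The kernel does not depend on $r$ and is therefore smooth. It is trivial by Lemma~\ref{unique}.

\begin{itemize}\item Bicontinuity of $\Jw$ and $\Nw$, and sharpness:\end{itemize}

If (\ref{H}) fails, then $0\in\sigma_e(J)$. If it holds, then $0\notin\Sigma_s$. Also $0\notin\Lambda$ by Lemma~\ref{unique}, because $\Sw$ preserves $C^\infty(\overline\G)^d$. So $J$ is bicontinuous by (iii).

Assume (\ref{H}), and suppose that $J$ extends boundedly to $\cH^{s_0}(\G)$ for some $s_0\le-1/2$. Interpolating the powers of $J$ between $s_0$ and $0$ bounds its spectral radius on $\cH^s(\G)$ uniformly for $-1/2<s<0$. By (ii), however, this radius is at least $|\kappa_1|(1+\frac2{2s+1})$, a contradiction. All these assertions pass to $\Nw=J(\Sw)^{-1}$. This proves (i).
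\end{proof}

Under (\ref{H}) the essential spectrum is infinite. Hence no nonzero polynomial in $\Jw$ is compact, whatever the weight. For smooth data, GMRES still converges superlinearly, as it does on closed surfaces. The link between capacity and superlinear convergence used below is standard~\cite{N93}.

\begin{corollary}
\label{gmres}
Assume (\ref{H}), and let $\omega>0$, $s>-1/2$ and $f\in C^\infty(\overline\G)^d$. The GMRES residuals
\[
r_k=\min\big\{\|p(\Jw)f\|_s:\ \deg p\le k,\ p(0)=1\big\}
\]
for the equation $\Jw[\phi]=f$ satisfy $r_k^{1/k}\to0$.
\end{corollary}
\begin{proof}
The set $F=\Sigma_\infty\cup\Lambda$ is compact and countable, and $0\notin F$. Thus $\{1/z:z\in F\}$ has logarithmic capacity zero. Equivalently, the $n$-th roots of the least maximum norms of monic polynomials of degree $n$ on this set tend to zero. Reversing such polynomials, we find for each $\varepsilon>0$ an integer $n\ge1$ and a polynomial $p$ of degree at most $n$ with $p(0)=1$ and $|p|<\varepsilon^n$ on $F$.

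By Theorem~\ref{main}(iii), the spectra of $\Jw$ on $\cH^{s'}(\G)$ decrease to $F$ as $s'\to\infty$. So for some $s'\ge s$, the spectral radius of $p(\Jw)$ on $\cH^{s'}(\G)$ is less than $\varepsilon^n$. Since $f\in\cH^{s'}(\G)$, we get $r_{nj}\le\|p(\Jw)^jf\|_s=O(\varepsilon^{nj})$. The sequence $r_k$ is nonincreasing, so $\limsup r_k^{1/k}\le\varepsilon$.
\end{proof}

\begin{remark}
The proofs also apply to the acoustic operators of~\cite{BL13}, with any positive wavenumber. Lemma~\ref{symbols} holds for them with the principal symbols $1/(2|\xi|_x)$ and $-|\xi|_x/2$. So one keeps only the third component and sets $a_1=b_1=\frac12$. On every open surface in $\R^3$, the acoustic product is therefore bicontinuous on $\cH^s(\G)$ exactly for $s>-1/2$. Its essential spectrum is $-\frac14(\D_s\cup\{W_n:n\ge0\})$.
\end{remark}

\section{Conclusion}
\label{sec:5}

The generalized Calder\'on formula holds for elastic scattering by smooth open surfaces in three dimensions, and the conditions on the Sobolev exponent and the traction parameter are both necessary. The edge adds two discs and an explicit countable set to the essential spectrum found on closed surfaces. These results concern the continuous operators and do not imply the stability of a particular discretization. Surfaces with corners, and the electromagnetic problem also raised in~\cite{XY22}, are not treated here.

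\appendix
\section*{Appendix. The Ces\`aro operator}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The operator $(Cc)_n=\sum_{k\ge n}c_k/(k+1)$ is the transpose of the Ces\`aro matrix, whose spectrum on $\ell^2$ was found in~\cite{BHS65}. For completeness we prove the weighted statement used above.

\begin{lemma}
\label{cesaro}
For $s>-1/2$, the operator $C$ is bounded on $X_s$. Its essential spectrum is the circle with center and radius $2/(2s+1)$. The index of $C-z$ is $1$ inside this circle and $0$ outside.
\end{lemma}
\begin{proof}
Put $r_0=(2s+1)/4>0$. Consider the matrix with entries $(n+1)^{-r}(k+1)^{r-1}$, restricted to $k\le n$ if $r>r_0$ and to $k\ge n$ if $r<r_0$. It is bounded on $X_s$. Indeed, in an orthonormal basis its entries are $((n+1)(k+1))^{-1/2}(\frac{k+1}{n+1})^{r-r_0}$, and the Schur test applies with the sequence $(n+1)^{-1/2}$. The case $r=0$ shows that $C$ is bounded.

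Let $z=1/\beta$ and $r=\operatorname{Re}\beta$. Then $z$ is inside the circle if $r>r_0$ and outside if $r<r_0$. Put $u=f+zc$. Since $X_s$ contains no nonzero constant sequence, the equation $(C-z)c=f$ is equivalent to
\[
u_{n+1}=\Big(1-\frac\beta{n+1}\Big)u_n+\frac\beta{n+1}f_n,\qquad u\in X_s .
\]
Fix $n_0>2|\beta|$. For $n\ge k\ge n_0$, the product $\prod_{j=k}^{n-1}|1-\frac\beta{j+1}|$ is comparable to $(\frac{k+1}{n+1})^r$.

If $r>r_0$, the first matrix bound shows that every solution of the recursion lies in $X_s$. So $C-z$ is surjective with a one-dimensional kernel. If $r<r_0$, the second bound shows that
\[
u_n=-\sum_{k\ge n}\frac{\beta f_k}{k+1}\prod_{j=n}^k\Big(1-\frac\beta{j+1}\Big)^{-1},\qquad n\ge n_0,
\]
is a solution on $n\ge n_0$ of finite $X_s$ norm. It is the only one, since nonzero homogeneous solutions there have infinite norm. The remaining equations form a square system for $u_0,\dots,u_{n_0-1}$, so the index is zero. Since the index is locally constant, $C-z$ is not Fredholm on the circle.
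\end{proof}

\end{document}
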